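# Counting non-prime endomorphisms of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thom proved that the logarithmic density of non-prime endomorphisms of $F_2$ lies between $3/4$ and $27/28$, and conjectured that it equals $3/4$. We prove this conjecture. More generally, in every rank $r\ge2$ we count the non-prime endomorphisms of $F_r$, with two explicit terms and an exponentially smaller error. Proper powers give the leading term for $r\le4$, while free factors of rank $r-1$ give it for $r\ge5$. In rank two we also obtain a formula with square-root error. For simple random walks we find the exact decay rate in every rank.

## 1. Introduction

Let $F=F(a_1,\dots,a_r)$ with $r\ge2$, and put
$$q=2r-1,\qquad s=2r-3.$$
The ball $B_n$ of radius $n$ has $(rq^n-1)/(r-1)$ elements. We identify a tuple $\mathbf u\in F^r$ with the endomorphism $\varphi_{\mathbf u}\colon a_i\mapsto u_i$.

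Following Thom [T], an endomorphism is *prime* if it is injective and, in every factorization $\alpha\circ\beta$ of it, one factor is an automorphism. Let $\mathcal N_n$ be the set of non-prime tuples in $B_n^r$, and put
$$\delta_r=\limsup_{n\to\infty}\frac{\log|\mathcal N_n|}{\log|B_n^r|}.$$

### Previous results

Answering a question suggested by Agol, Thom [T] proved that for $r=2$ the proportion of non-primes is at most $An^B3^{-n/14}$. With a lower bound from the pairs $(x^2,y)$, this gave
$$3/4\le\delta_2\le27/28.$$
He conjectured that $\delta_2=3/4$. For two independent simple random walks of length $n$, he bounded the probability of being non-prime by $An^B3^{-n/30}$. These are the best earlier bounds I know of, and I know of no determination of $\delta_r$ in any rank.

### New results

Call $u\in F$ a *power* if $u=x^d$ with $x\in F$ and $d\ge2$. The identity is a power. Let $P_n$ be the number of powers in $B_n$; Lemma 11 gives an exact formula for it.

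For $k\ge2$, let $\rho_k$ be the unique positive root of
$$x^3-(2k-3)x^2-x-(2k-1).$$
Writing $\rho=\rho_r$, put
$$\kappa=\frac{\rho(\rho+1)(\rho^2+1)}{(\rho-1)(s\rho^2+2\rho+3q)},\qquad \tau=\Big(\frac{2\rho}{1+\rho^2}\Big)^2 .$$
For $r=2,3$ define
$$\lambda_r=\rho^r,\qquad C_r=r\kappa^r\Big(1+\tau^r\,\frac{\rho^{2r}-1}{\rho^{2r}-q}\Big),$$
and for $r\ge4$ define
$$\lambda_r=qs^{r-1},\qquad C_r=\frac{r^3}{r-1}\Big(\frac{r-1}{r-2}\Big)^{r-1}\Big(1+\frac{2}{s^{2r-2}-q}\Big).$$

**Theorem 1.** For every $r\ge2$ there is $\nu<\lambda_r$ such that
$$|\mathcal N_n|=|B_n|^r-(|B_n|-P_n)^r+C_r\lambda_r^n+O(\nu^n).$$

**Corollary 2.** For $r=2,3,4$,
$$|\mathcal N_n|\sim\frac r2\Big(\frac r{r-1}\Big)^{r-1}n\,q^{(r-1)n+\lfloor n/2\rfloor},\qquad \delta_r=1-\frac1{2r}.$$
For $r\ge5$,
$$|\mathcal N_n|\sim C_r(qs^{r-1})^n,\qquad \delta_r=\frac{1+(r-1)\log_qs}{r}>1-\frac1{2r}.$$

In particular, for $r=2$ we have $|\mathcal N_n|\sim2n\,3^{\lfloor3n/2\rfloor}$ and $\delta_2=3/4$, as Thom conjectured. In that case $\lambda_2=4.5385\ldots$ and $C_2\approx9.37$.

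In rank two the error can be reduced to essentially the square root of the number of all pairs. Let $\mathcal S$ consist of all conjugates in $F(a,b)$ of
$$\langle a^2,b\rangle,\quad\langle a^2,ab\rangle,\quad\langle a,bab^{-1}\rangle,\quad\langle a^3,b\rangle,\quad\langle aba,b\rangle,\quad\langle ab^{-1}a,b\rangle$$
and of their images under $a\leftrightarrow b$. Let $N_K(n)$ be the number of elements of $K\cap B_n$ that are not powers in $F$.

**Theorem 3.** Let $r=2$.

1. For every $\varepsilon>0$, the number of prime pairs in $B_n^2$ is
$$N_F(n)^2-\sum_{K\in\mathcal S}N_K(n)^2+O\big((3+\varepsilon)^n\big).$$
2. All but a proportion $O(1/n)$ of the elements of $\mathcal N_n$ are injective and have exactly one rank-two subgroup strictly between their image and $F$.

Finally, put $\sigma(\theta)=(\theta+q/\theta)/(2r)$. Let $\theta_k=\max(\sqrt q,2k-1)$ for $1\le k<r$, and let $\theta_r=\rho_r$.

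**Theorem 4.** Let $p_n$ be the probability that the endpoints of $r$ independent $n$-step simple random walks form a non-prime tuple. Then
$$\lim_{n\to\infty}p_n^{1/n}=\max_{1\le k\le r}\sigma(\theta_k)^k.$$
For $r=2$ the limit is $\sqrt3/2=3^{-0.1309\ldots}$.

### Method and cited results

We do not discard tuples that fail a small cancellation condition, as is done in [T]. Instead we show that every non-prime tuple has a subtuple crossing each edge of some Stallings graph at least twice. For a single word this idea is due to Puder [P, §4], who used it to count words of given primitivity rank. We adapt it to tuples and to arbitrary families of subgroups. This lets us remove the dominant subgroups and count them separately.

The *growth rate* of a sequence $x_n$ is $\limsup x_n^{1/n}$. Besides standard facts on free groups and Stallings graphs [S], we use the following results.

- **(R1)** The number of primitive elements of $F$ in $B_n$ has growth rate $\sqrt3$ for $r=2$ [R], and $2r-3$ for $r\ge3$ [PW, Theorem 1.1].
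- **(R2)** Two rank-two subgroups of a free group intersect in a subgroup of rank at most two. This is a case of the Hanna Neumann inequality [M].
- **(R3)** Primitive elements of $F_2$ with the same image in $\mathbb Z^2$ are conjugate (Nielsen; see [OZ]).
- **(R4)** Let $J\le F$, let $\omega(J)$ be the growth rate of $|J\cap B_n|$, and let $w_n$ be simple random walk. Then $\mathbb P(w_{2n}\in J)^{1/2n}\to\sigma(\max(\sqrt q,\omega(J)))$. This is Grigorchuk's cogrowth formula [G].

Theorem 1 uses only (R1). Implied constants may depend on $r$.

## 2. Reduction to double covers

For a finitely generated $K\le F$, let $X_K$ be its pointed Stallings graph. The elements of $K$ correspond to the reduced closed paths at the base vertex, and every edge lies on such a path.

If $K\ne1$, then $X_K$ consists of a *core*, in which all degrees are at least two, and a *stem* joining the base vertex to the core. The length of the stem is the *depth* of $K$. The number $\omega(K)$ depends only on the unlabelled core, and it does not increase when edges are subdivided.

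We will use the following observations several times.

**(F)** Let $\mathcal J$ be a union of finitely many conjugacy classes of nontrivial finitely generated subgroups.

- The family $\mathcal J$ has $O(q^h)$ members of depth $h$. If the stem of such a member is labelled $g$, its nontrivial elements are the words $gwg^{-1}$, without cancellation, where $w$ runs over the nontrivial elements of a member of depth zero.
- A subgroup containing a nontrivial cyclically reduced word has depth zero. By conjugating, it follows that each $u\neq1$ lies in a bounded number of members of $\mathcal J$. Likewise, two members with nontrivial intersection are simultaneously conjugate to two members of depth zero. So these intersections form finitely many conjugacy classes.

Say that a tuple of elements of $K$ *double covers* $K$ if its paths together cross every edge of $X_K$ at least twice, counting both directions.

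**Lemma 5.** If $\mathbf u\in F^r$ is non-prime, then it lies in a proper subgroup $K$ of rank at most $r$ of which it is not a basis. If $\mathbf u$ is prime and lies in a proper subgroup $K$ of rank $r$, then it is a basis of $K$.

*Proof.* Recall that a surjective endomorphism of $F$ is an automorphism. If $\varphi_{\mathbf u}$ is not injective, take $K=\langle\mathbf u\rangle$. Otherwise write $\varphi_{\mathbf u}=\alpha\beta$ with neither factor an automorphism, and take $K=\alpha(F)\neq F$. If $\mathbf u$ were a basis of $K$, then $\alpha\colon F\to K$ would be an isomorphism and $\beta=\alpha^{-1}\varphi_{\mathbf u}$ an automorphism.

For the second statement, choose an isomorphism $\alpha\colon F\to K$. Primeness forces $\alpha^{-1}\varphi_{\mathbf u}$ to be an automorphism. ∎

**Lemma 6.** Let $k\ge1$ and $\operatorname{rk}K\le k$, and suppose that $\mathbf u\in K^k$ is not a basis of $K$. Then there are a nonempty set $I\subseteq\{1,\dots,k\}$ and a subgroup $J\le K$ of rank at most $|I|$ that is double covered by $(u_i)_{i\in I}$. If $I=\{i\}$, then $u_i$ is a power.

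*Proof.* We use induction on $\operatorname{rk}K$. If $\mathbf u$ double covers $K$, which is automatic for $K=1$, take $J=K$ and all indices.

If some edge is never crossed, the union of the paths represents a proper free factor of $K$ containing $\mathbf u$. Its rank is less than $k$, so $\mathbf u$ is not a basis of it, and induction applies.

Otherwise some edge $e$ is crossed exactly once, say by $u_k$. A closed path crosses a separating edge an even number of times, so $X_K-e$ is connected. Let $K'$ be the subgroup it represents. Choose a spanning tree avoiding $e$, and let $t$ be the basis element corresponding to $e$. Then $K=K'*\langle t\rangle$ and $u_k\in K't^{\pm1}K'$. Hence
$$K=K'*\langle u_k\rangle,\qquad u_1,\dots,u_{k-1}\in K'.\tag{1}$$
The tuple $(u_1,\dots,u_{k-1})$ is therefore not a basis of $K'$, and $\operatorname{rk}K'\le k-1$. This forces $k\ge2$, and induction applies.

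Finally, a generator of an infinite cyclic subgroup crosses its core only once. So a single element that double covers a subgroup of rank at most one is a power. ∎

## 3. Counting double covers

**Proposition 7.** Let $\mathcal F$ be any nonempty family of subgroups of rank at most $k$. Then the maximum $\omega(\mathcal F)=\max_{K\in\mathcal F}\omega(K)$ exists. For $0<z<1/\max(\sqrt q,\omega(\mathcal F))$,
$$\sum_{K\in\mathcal F}\ \sum_{\substack{\mathbf u\in K^k\\ \mathbf u\text{ double covers }K}}z^{|u_1|+\dots+|u_k|}<\infty.\tag{2}$$
Consequently, the number of tuples in $B_n^k$ that double cover a member of $\mathcal F$ has growth rate at most $\max(\sqrt q,\omega(\mathcal F))^k$.

*Proof.* Call the base vertex of $X_K$ and its vertices of degree at least three *nodes*. They divide $X_K$ into *arcs*. If there are $v$ nodes and $e$ arcs, then $e=v-1+\operatorname{rk}K$ and $2e\ge3(v-1)$, so $e\le3k$. Thus $X_K$ is a subdivision of one of finitely many pointed graphs $T$.

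We may assume that $T$ is the same for all $K\in\mathcal F$. Number and orient its edges, and let $\ell(K)\in\mathbb N^e$ be the vector of arc lengths.

Let $G_K(z)=\sum_pz^{|p|}$, summed over all reduced paths between nodes, including trivial paths. Join each node to the base vertex by a fixed path. This maps the reduced paths with given endpoints injectively into $K$, changing lengths by a bounded amount. Hence $G_K(z)<\infty$ when $z\,\omega(K)<1$.

Both $G_K(z)$ and $\omega(K)$ depend only on $\ell(K)$, and are nonincreasing in each coordinate. By Dickson's lemma there are finitely many $K_1,\dots,K_m\in\mathcal F$ such that every $\ell(K)$ dominates some $\ell(K_j)$ coordinatewise. So $\omega(\mathcal F)$ is attained, and $G=\sup_KG_K(z)$ is finite.

Now let $\mathbf u$ double cover $K$. Its paths are concatenations of whole arcs. Read them in order and mark the first two crossings of each arc. The marked crossings have total length $2|\ell|$, where $|\ell|$ is the sum of the coordinates of $\ell=\ell(K)$. Deleting them leaves $2e+k$ reduced paths between nodes, some possibly trivial.

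The tuple is determined by these paths and by a list recording, for each marked crossing, its oriented arc and the index of the word containing it. There are at most $(6k^2)^{6k}$ such lists. The inner sum in (2) is therefore at most
$$(6k^2)^{6k}\,G^{7k}\,z^{2|\ell|}.$$

A subgroup is determined by the labels of its arcs, so at most $2^eq^{|\ell|}$ subgroups have length vector $\ell$. Hence (2) is at most a constant times $\sum_{\ell\in\mathbb N^e}(qz^2)^{|\ell|}$, which is finite.

The last assertion follows because each tuple in $B_n^k$ has weight at least $z^{kn}$. ∎

## 4. The subgroups of largest growth

Consider finitely many kinds of blocks, with length generating functions $g_j(z)$. Finite sequences of blocks in which consecutive blocks have different kinds have generating function
$$S(z)=\frac1{1-W(z)},\qquad W=\sum_j\frac{g_j}{1+g_j}.\tag{3}$$
Indeed, the sequences ending in kind $j$ satisfy $S_j=g_j(S-S_j)$, and $S=1+\sum_jS_j$. We call $g_j/(1+g_j)$ the *weight* of kind $j$.

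Suppose that every $g_j$ has radius of convergence greater than $z_0>0$. Since $W$ is increasing on $[0,z_0]$, Pringsheim's theorem shows that the radius of convergence of $S$ exceeds $z_0$ if $W(z_0)<1$, and equals $z_0$ if $W(z_0)=1$.

Formula (3) counts the reduced closed paths in a wedge of graphs. A cycle of length $\ell$ has $g=2z^\ell/(1-z^\ell)$ and weight
$$c_\ell(z)=\frac{2z^\ell}{1+z^\ell}.$$

Evaluating the defining cubic shows that $\max(2,2k-3)<\rho_k<2k-1$. The case $k=2$ of the next lemma is due to Thom [T, Lemma 3.1]. A *loop* is a cycle of length one.

**Lemma 8.** Let $K$ have rank $k\ge2$ and core $Y$. If $Y$ has one vertex, then $\omega(K)=2k-1$. If $Y$ is a wedge of $k-1$ loops and a cycle of length two, then $\omega(K)=\rho_k$. In all other cases $\omega(K)<\rho_k$.

*Proof.* The first case is clear. In the second, (3) gives
$$\frac1{1-(k-1)c_1-c_2}=\frac{(1+z)(1+z^2)}{1-(2k-3)z-z^2-(2k-1)z^3}.\tag{4}$$
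So $\omega(K)=\rho_k$, and $(k-1)c_1+c_2=1$ at $z=1/\rho_k<1/2$. We evaluate all weights at this $z$.

Let $d$ be the largest degree in $Y$. Since $\sum_y(\deg y-2)=2k-2$, we have $d\le2k$.

If $d\le2k-2$, then $\omega(K)\le d-1<\rho_k$.

If $d=2k$, then $Y$ is a wedge of $k$ cycles. Since $c_\ell$ decreases strictly with $\ell$, we have $W<1$ except in the two cases already treated.

If $d=2k-1$, there is exactly one other vertex of degree greater than two, and it has degree three. Then $Y$ is a subdivision of one of the following two graphs.

- *A wedge of $k-1$ loops and an edge with a loop at its far end.* The last piece has $g=2z^3/(1-z)$. This is less than $2z^2/(1-z^2)$ because $z(1+z)<1$. So its weight is less than $c_2$.
- *A wedge of $k-2$ loops and a graph of three parallel edges.* The last piece has $g=6z^2/(1-4z^2)$. Since $z<1/2$, its weight is
$$\frac{4z^2}{1+2z^2}+\frac{2z^2}{1+2z^2}<c_1+c_2.$$

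In both cases $W<1$. ∎

Put
$$K_*=\langle a_1,\dots,a_{r-1},a_r^2\rangle,\qquad L_*=\langle a_1,\dots,a_{r-1}\rangle.$$
Let $\mathcal K$ and $\mathcal L$ be the families obtained from $K_*$ and $L_*$ by permuting the letters and conjugating.

A one-vertex core of rank $r$ represents only $F$. In a folded wedge of $r-1$ loops and a two-cycle, the two-cycle must read the square of the remaining letter. Lemma 8 therefore gives the following.

**Corollary 9.** A proper subgroup of rank at most $r$ has $\omega\le\rho_r$, with equality exactly on $\mathcal K$. For $k\geq 1$, a subgroup of rank at most $k$ has $\omega\le2k-1$. When $k=r-1\ge2$, equality holds exactly on $\mathcal L$.

Next we compare the rates that will occur.

**Lemma 10.**

1. $\lambda_r=\max(\rho_r^r,\,qs^{r-1})$, and these two numbers are different.
2. $q^{r-1}<\lambda_r$, and $(2k-1)^kq^{r-k}<\lambda_r$ for $1\le k\le r-2$.
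3. $\lambda_r<q^{r-1/2}$ for $r\le4$, and $\lambda_r>q^{r-1/2}$ for $r\ge5$.

*Proof.* Evaluating the cubics gives $2.1<\rho_2<2.2$, $3.6<\rho_3<3.7$ and $\rho_4<5.43$. For $r=2,3,4$, the values of $qs^{r-1}$ are $3,45,875$, and those of $q^{r-1/2}$ exceed $5,55,907$. This proves parts 1 and 3 for $r\le4$, and part 2 for $r=2$.

Let $r\ge5$, so $s\ge7$. The cubic gives $\rho_r=s+\rho_r^{-1}+(s+2)\rho_r^{-2}<s+(2s+2)/s^2$. Hence
$$r\log\frac{\rho_r}s<\frac{(s+3)(s+1)}{s^3}\le\frac2{s+1}\le\log\frac{s+2}s,$$
which completes part 1.

Put $t_r=(s/q)^{r-1}$, so that $t_r\ge e^{-1-1/s}$. We have $t_5=(7/9)^4>1/3$. For $r\ge6$ we have $t_r\ge e^{-10/9}>11^{-1/2}\ge q^{-1/2}$. This completes part 3.

For $r\ge3$ we have $t_r\ge e^{-4/3}>1/q$. Thus $f(x)=x\log((2x-1)/q)$ satisfies $f(1)<f(r-1)$. It is convex for $x\ge1$, since $f''(x)=4(x-1)/(2x-1)^2$. So $f(k)<f(r-1)$ for $1\le k\le r-2$, which completes part 2. ∎

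## 5. Powers

The number of cyclically reduced words of length $\ell\geq1$ is
$$\gamma_\ell=q^\ell+r+(r-1)(-1)^\ell.$$
This is the trace of the $\ell$-th power of the transition matrix for reduced words, whose eigenvalues $q,1,-1$ have multiplicities $1,r,r-1$. Let $\mu$ be the Möbius function.

**Lemma 11.** We have
$$P_n=1-\sum_{d\ge2}\mu(d)\sum_{1\le\ell\le n/d}\gamma_\ell\,q^{\lfloor(n-d\ell)/2\rfloor}=\big(n/2+O(1)\big)\,q^{\lfloor n/2\rfloor}.$$
Only $O(q^{n/2})$ elements of $B_n$ are $d$-th powers for some $d\ge3$.

*Proof.* A nontrivial $d$-th power is uniquely of the form $gc^dg^{-1}$ without cancellation, with $c$ cyclically reduced. For fixed $c$, the number of admissible $g$ with $|g|\le h$ is $1+\sum_{j=1}^h(q-1)q^{j-1}=q^h$. So the inner sum counts the nontrivial $d$-th powers in $B_n$. A nontrivial element is a $d$-th power exactly when $d$ divides its largest exponent, so Möbius inversion gives the formula.

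For $d=2$ the inner sum is $(n/2+O(1))q^{\lfloor n/2\rfloor}$. The inner sums for $d\ge3$ total
$$O\Big(q^{n/2}\sum_{d\ge3}\sum_{\ell\ge1}q^{-(d/2-1)\ell}\Big)=O(q^{n/2}).\qquad∎$$

**Lemma 12.** The number of prime tuples in $B_n^r$ having a power as a coordinate has growth rate at most $3$ for $r=2$, and at most $\sqrt q\,s^{r-1}$ for $r\ge3$. Both bounds are less than $\lambda_r$.

*Proof.* Suppose that $u_1=x^d$ with $d\ge2$. Then
$$\varphi_{\mathbf u}=\varphi_{(x,u_2,\dots,u_r)}\circ\varphi_{(a_1^d,a_2,\dots,a_r)}.$$
If $\mathbf u$ is prime, the first factor is an automorphism, so $u_2,\dots,u_r$ are primitive. Now apply Lemma 11, (R1) and Lemma 10. ∎

## 6. Proof of Theorem 1

Write $\lambda=\lambda_r$. Let $\mathcal M_n$ be the set of tuples in $\mathcal N_n$ with no coordinate a power. Exactly $|B_n|^r-(|B_n|-P_n)^r$ tuples have a power as a coordinate. By Lemma 12, it remains to prove that
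$$|\mathcal M_n|=C_r\lambda^n+O(\nu^n)\quad\text{for some }\nu<\lambda.\tag{5}$$

Define *boxes* $Q\subseteq F^r$, and a number $D>q$, as follows.

- For $r=2,3$, a box is a set $K^r$ with $K\in\mathcal K$, and $D=\rho^{2r}$.
- For $r\ge4$, a box is a product of $r-1$ copies of one $L\in\mathcal L$ and one copy of $F$ in any position, and $D=s^{2r-2}$.

The depth $h$ of a box is that of $K$ or $L$. There are $O(q^h)$ boxes of depth $h$. Put $Q_n=Q\cap(B_n\setminus\{1\})^r$.

We prove four estimates. They hold for some $\eta$ with $1<\eta<\lambda$, with constants independent of $n$ and of the boxes.

### Step 1. Only $O(\eta^n)$ elements of $\mathcal M_n$ lie in no box.

Let $\mathbf u$ be such an element. By Lemmas 5 and 6, some $k\ge2$ of its coordinates double cover a member of $\mathcal F_k$. Here $\mathcal F_k$ is the family of proper subgroups of rank at most $k$, with $\mathcal K$ removed if $k=r\le3$, and with $\mathcal L$ removed if $k=r-1\ge3$.

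By Proposition 7, the number of these tuples has growth rate at most
$$\max\big(q^{r-k/2},\ \omega(\mathcal F_k)^kq^{r-k}\big).$$
The first entry is at most $q^{r-1}<\lambda$. When nothing has been removed, the second is less than $\lambda$ by Corollary 9 and Lemma 10.

In the remaining cases we removed all the extremal subgroups. Since $\omega(\mathcal F_k)$ is attained, it is strictly less than $\rho$ or $s$, respectively. So the second entry is again less than $\lambda$.

### Step 2. The size of a box.

We show that $|Q_n|=O(D^{-h}\lambda^n)$, and that
$$|Q_n|=c(Q)\lambda^n+O(\eta^n)\quad\text{when }2h\le n,$$
where $c(Q)=O(D^{-h})$ and $\sum_Qc(Q)=C_r$.

First let $r\ge4$. The family $\mathcal L$ has $r$ members of depth zero. It has $2rq^{h-1}$ members of depth $h\ge1$, since the stem must end in the missing letter or its inverse. A member of depth $h$ has $\frac{r-1}{r-2}(s^{n-2h}-1)$ nontrivial elements in $B_n$ if $2h\le n$, and none otherwise. The estimates follow with
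$$c(Q)=\frac r{r-1}\Big(\frac{r-1}{r-2}\Big)^{r-1}D^{-h}.$$
Summing over $L$ and over the $r$ positions of the factor $F$ gives $C_r$.

Now let $r\le3$. The length generating function $f(z)$ of $K_*$ is (4) with $k=r$. Its denominator has a simple zero at $1/\rho$, and by the triangle inequality its other zeros have larger modulus. Taking the residue of $f(z)/(1-z)$ gives
$$|K_*\cap B_n|=\kappa\rho^n+O(\theta^n)\quad\text{for some }1<\theta<\rho.$$

The other conjugate of depth zero is $K_*'=a_rK_*a_r^{-1}$. Both groups contain $\langle a_r^2\rangle$, whose generating function is $E=(1+z^2)/(1-z^2)$. Their other elements are the words
$$a_r^{e_0}w_1a_r^{e_1}\cdots w_ma_r^{e_m},\qquad m\ge1,\quad w_i\in L_*\setminus\{1\},$$
in which the inner exponents are even and nonzero. The outer exponents $e_0,e_m$ are even for $K_*$ and odd for $K_*'$. Odd powers of $a_r$ have generating function $2z/(1-z^2)$, so $K_*'$ has generating function
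$$E+\Big(\frac{2z}{1+z^2}\Big)^2(f-E).$$
Hence $|K_*'\cap B_n|=\tau\kappa\rho^n+O(\theta^n)$.

A stem can be attached only at the core vertex of degree two. There are $(q-1)q^{h-1}$ stems of length $h\ge1$. By (F) the estimates follow, and
$$\sum_Qc(Q)=r\kappa^r\Big(1+\tau^r+\tau^r\sum_{h\ge1}(q-1)q^{h-1}D^{-h}\Big)=C_r.$$

### Step 3. Distinct boxes satisfy $|Q_n\cap Q_n'|=O(\eta^n)$.

By (F), it is enough to bound the growth of intersections of distinct subgroups of depth zero. The resulting bounds are then uniform.

Let $r\le3$, and let $K\ne K'$ be members of $\mathcal K$ of depth zero. Their intersection is read from the product of their graphs. If they have the same squared letter $a_i$, their base vertices differ and $K\cap K'=\langle a_i^2\rangle$. If the squared letters differ, the only component of the product containing edges is a wedge of two two-cycles and $r-2$ loops. In both cases $\omega(K\cap K')<\rho$, using Lemma 8 in the second.

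Let $r\ge4$. If the factors $F$ of $Q$ and $Q'$ are in different positions, the intersection has $O(s^{rn})$ elements. Otherwise the boxes have distinct subgroups $L,L'$. Then $L\cap L'$ is trivial or conjugate to a subgroup generated by $r-2$ letters, and the count is $O\big((q(s-2)^{r-1})^n\big)$.

### Step 4. A box of depth $h$ satisfies $|Q_n\setminus\mathcal M_n|=O(\eta^{n+2h})$.

Primeness and the property of being a power are preserved by permuting letters, permuting coordinates and simultaneous conjugation. A conjugator of length at most $h+1$ therefore reduces the claim to the box $K_*^r$ or $L_*^{r-1}\times F$.

Let $H$ be $K_*$ or $L_*$ accordingly, and put $\omega=\omega(H)$. Since $\omega>\sqrt q$, Lemma 11 shows that only $O(\eta^n)$ tuples in $Q_n$ have a power as a coordinate. To bound the prime tuples we use the following claim.

*Claim.* For fixed $k$, only $O(\omega^{(k-1/4)n})$ tuples in $(H\cap B_n)^k$ generate $H$.

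A subword of an element of $H$ can be completed to an element of $H$ by multiplying by at most one letter at each end. So there are $O(\omega^m)$ such subwords of length at most $m$.

Put $t=\lfloor n/4\rfloor$, where $n\geq4$. Discard the tuples in which some $|u_i|\le3t$, or in which two of the $2k$ words $u_i^{\pm1}$ have the same prefix of length $t$. In each of these boundedly many cases, one coordinate is determined by the other coordinates together with one of its own subwords of length at most $n-t$. So we have discarded $O(\omega^{kn-t})$ tuples.

For a remaining tuple, fewer than $t$ letters cancel at each end of each factor in a reduced product of the $u_i^{\pm1}$. Every nontrivial element of $\langle\mathbf u\rangle$ then has length greater than $t$, so $a_1\notin\langle\mathbf u\rangle$. This proves the claim.

For $r\le3$, a prime tuple in $K_*^r$ generates $K_*$ by Lemma 5, and the claim finishes the step.

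For $r\ge4$ and $\mathbf u\in L_*^{r-1}\times F$, we have
$$\varphi_{\mathbf u}=\varphi_{(a_1,\dots,a_{r-1},u_r)}\circ\varphi_{(u_1,\dots,u_{r-1},a_r)}.$$
If the second factor is an automorphism, then $u_1,\dots,u_{r-1}$ generate $L_*$. By the claim this accounts for $O(\lambda^ns^{-n/4})$ tuples.

Suppose that the first factor is an automorphism. Write $u_r=xwy$, where $x,y\in L_*$ and $w$ begins and ends with $a_r^{\pm1}$. The wedge of $X_{L_*}$ and $X_{\langle w\rangle}$ is folded and represents $F$, so $w=a_r^{\pm1}$. There are $O(ns^n)$ such $u_r$ in $B_n$. This accounts for $O(ns^{rn})$ tuples and finishes the step.

### Conclusion.

Fix $0<\varepsilon<1/2$, and let $U$ be the union of the sets $Q_n$ over the boxes of depth at most $\varepsilon n$. There are $O(q^{\varepsilon n})$ such boxes. Steps 1, 2 and 4 give
$$|\mathcal M_n\setminus U|=O\big(\eta^n+(q/D)^{\varepsilon n}\lambda^n\big),\qquad|U\setminus\mathcal M_n|=O\big((q\eta^2)^{\varepsilon n}\eta^n\big).$$
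Steps 2 and 3, with the Bonferroni inequalities, give
$$|U|=C_r\lambda^n+O\big((q/D)^{\varepsilon n}\lambda^n+q^{2\varepsilon n}\eta^n\big).$$
For small $\varepsilon$, every error term is $O(\nu^n)$ with $\nu<\lambda$. This proves (5) and Theorem 1. ∎

*Proof of Corollary 2.* We have $|B_n|^r-(|B_n|-P_n)^r\sim rP_n|B_n|^{r-1}$. Lemma 11 evaluates this term, and part 3 of Lemma 10 determines which term of Theorem 1 dominates. ∎

## 7. Proof of Theorem 3

Throughout this section $r=2$.

**Lemma 13.** A proper subgroup of rank at most two that is not in $\mathcal S$ has $\omega\le\sqrt3$. The same bound holds for the intersection of two distinct members of $\mathcal S$.

*Proof.* A core of rank two is a figure-eight, a theta graph or a barbell. We describe each by its arc lengths, listing the bridge of a barbell last. The folded labellings of the smallest proper cores are as follows, up to conjugacy and $a\leftrightarrow b$.

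| Core | Subgroups |
|---|---|
| figure-eight $(1,2)$ | $\langle a^2,b\rangle$ |
| figure-eight $(1,3)$ | $\langle axa,b\rangle$ with $x\in\{a,b,b^{-1}\}$ |
| theta $(1,1,1)$ | $\langle a^2,ab\rangle$ |
| barbell $(1,1;1)$ | $\langle a,bab^{-1}\rangle$ |

These give exactly $\mathcal S$. The core of any other proper rank-two subgroup is a subdivision of one of the five graphs below. Put $z=3^{-1/2}$, so that $c_1=\sqrt3-1$, $c_2=1/2$ and $c_4=1/5$.

- For the figure-eights $(2,2)$ and $(1,4)$, we have $W=1$ and $W=\sqrt3-4/5<1$.
- For the theta graph $(1,1,2)$, reduced paths between branch vertices are sequences of arcs without immediate repetition. So (3) applies with $W=c_1+c_2/2=\sqrt3-3/4<1$.
- For a barbell $(i,j;\ell)$, closed paths alternate between the two cycles. Their series converges if $z^{2\ell}g_ig_j<1$, where $g_i=2z^i/(1-z^i)$. For $(1,2;1)$ and $(1,1;2)$ this product is $(\sqrt3+1)/3$ and $(\sqrt3+1)^2/9$, both less than one.

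This proves the first assertion. By (R2), the second follows once we know that no member of $\mathcal S$ properly contains another.

Suppose that $K\le K'$ are in $\mathcal S$. By (F) we may assume that both have depth zero. The immersion $X_K\to X_{K'}$ is onto, since a proper connected subgraph of $X_{K'}$ has rank at most one. If the graphs have the same number of edges, the immersion is an isomorphism and $K=K'$.

Otherwise $X_K$ is a figure-eight $(1,3)$. Its vertex of degree four maps to a vertex of degree four, so $X_{K'}$ is a figure-eight $(1,2)$ with the same loop. Up to symmetry this gives $axa\in\langle a^2,b\rangle$ with $x\in\{a,b^{\pm1}\}$, which is false. ∎

*Proof of part 1.* Let $m(u,v)$ be the number of members of $\mathcal S$ containing both $u$ and $v$. By (F) it is bounded when $u\ne1$. The proposed main term is the sum of $1-m(u,v)$ over all pairs of non-powers in $B_n^2$. It therefore suffices to show that each of the following four sets has growth rate at most $3$.

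*Prime pairs with a power as a coordinate.* This is Lemma 12.

*Non-prime pairs of non-powers with $m=0$.* By Lemmas 5 and 6, such a pair double covers a proper subgroup of rank at most two outside $\mathcal S$. Apply Lemma 13 and Proposition 7.

*Pairs of nontrivial elements with $m\ge2$.* Such a pair lies in the intersection of two distinct members of $\mathcal S$. Let $\theta>\sqrt3$. By (F) and Lemma 13, the number of these pairs is $O\big(\sum_{h\ge0}3^h\theta^{2(n-2h)}\big)=O(\theta^{2n})$.

*Prime pairs with $m\ge1$.* By Lemma 5, each coordinate is conjugate to a primitive element of one of the twelve listed subgroups $K$. The $K$-conjugacy class of that element is represented by a closed path of length at most $n$ in $X_K$. So its image in $K^{\mathrm{ab}}\cong\mathbb Z^2$ has $O(n^2)$ possible values. By (R3), each coordinate lies in one of $O(n^2)$ conjugacy classes of $F$. Counting conjugators as in Lemma 11, each class has $O(n3^{n/2})$ elements in $B_n$. There are thus $O(n^63^n)$ such pairs. ∎

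*Proof of part 2.* Discard from $\mathcal N_n$:

- the pairs that double cover a proper subgroup of rank at most two;
- the pairs of two powers;
- the pairs containing a $d$-th power with $d\ge3$;
- the pairs $(x^2,x^{\pm1})$ and $(x^{\pm1},x^2)$.

By Proposition 7, Corollary 9 and Lemmas 10 and 11, these number $O(3^{3n/2})=O(|\mathcal N_n|/n)$.

By Lemmas 5 and 6, a remaining pair is, up to order, $(x^2,v)$ with $x,v$ non-powers and $v\ne x^{\pm1}$. These elements do not commute, so the endomorphism is injective. By Lemma 5 there is a rank-two subgroup $K$ with $\langle x^2,v\rangle<K<F$.

For any such $K$, the two paths cover $X_K$ but do not double cover it. By (1) there is $c$ such that either $K=\langle c,x^2\rangle$ with $v\in\langle c\rangle$, or $K=\langle c,v\rangle$ with $x^2\in\langle c\rangle$. In the first case $c=v^{\pm1}$, contradicting $K\ne\langle x^2,v\rangle$. In the second case $c\in\{x^{\pm1},x^{\pm2}\}$, and so $K=\langle x,v\rangle$. ∎

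## 8. Proof of Theorem 4

**Upper bound.** For $\theta\ge1$ and all $g\in F$,
$$\mathbb P(w_n=g)\le\sigma(\theta)^n\theta^{-|g|}.\tag{6}$$
This follows by induction on $n$. The average of $\theta^{-|\cdot|}$ over the neighbours of $g$ equals $\sigma(\theta)\theta^{-|g|}$ if $g\ne1$, and equals $1/\theta\le\sigma(\theta)$ if $g=1$.

Let $\theta>\theta_k$, and note that $\rho_r>\sqrt q$. By (6), Corollary 9 and (2) with $z=1/\theta$, the probability that $k$ given walks double cover a proper subgroup of rank at most $k$ is $O(\sigma(\theta)^{kn})$. Lemmas 5 and 6 now give the upper bound on letting $\theta\to\theta_k$.

**Lower bound.** Let $M$ be the subgroup of words with even exponent sum in $a_r$. Let $M'$ be the subgroup of words whose exponent sum in $a_1$ is divisible by three. Put $A_k=\langle a_1,\dots,a_k\rangle$ for $k<r$, put $A_r=K_*$, and let $J_k=A_k\cap M'$.

Every $\mathbf u\in J_k^k\times M^{r-k}$ is non-prime. Indeed, $\varphi_{\mathbf u}=\alpha\beta$, where for $k<r$
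$$\alpha=\varphi_{(a_1,\dots,a_k,u_{k+1},\dots,u_r)},\qquad\beta=\varphi_{(u_1,\dots,u_k,a_{k+1},\dots,a_r)},$$
and for $k=r$ we take $\alpha=\varphi_{(a_1,\dots,a_{r-1},a_r^2)}$ and $\beta=\alpha^{-1}\varphi_{\mathbf u}$. In both cases $\alpha(F)\le M$ and $\beta(F)\le M'$. Therefore
$$p_n\ge\mathbb P(w_n\in J_k)^k\,\mathbb P(w_n\in M)^{r-k}.$$

Passing to a subgroup of finite index does not change $\omega$. Thus $\max(\sqrt q,\omega(J_k))=\theta_k$ and $\omega(M)=q$. Since $\sigma(q)=1$, (R4) shows that the $n$-th root of the right side tends to $\sigma(\theta_k)^k$ along even $n$. Both $J_k$ and $M$ contain $a_1^3$, so prescribing the first three steps gives the same lower bound along odd $n$.

For $r=2$ we have $\sigma(\theta_1)=\sqrt3/2$, while $\sigma(\rho_2)^2<\sigma(2.2)^2<0.81<\sqrt3/2$. ∎

## References

- [G] R. I. Grigorchuk, *Symmetrical random walks on discrete groups*, in: Multicomponent Random Systems, Dekker, 1980, 285–325.
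- [M] I. Mineyev, *Submultiplicativity and the Hanna Neumann conjecture*, Ann. of Math. 175 (2012), 393–414.
- [OZ] R. P. Osborne and H. Zieschang, *Primitives in the free group on two generators*, Invent. Math. 63 (1981), 17–24.
- [P] D. Puder, *Expansion of random graphs: new proofs, new results*, Invent. Math. 201 (2015), 845–908; arXiv:1212.5216.
- [PW] D. Puder and C. Wu, *Growth of primitive elements in free groups*, J. London Math. Soc. 90 (2014), 89–104; arXiv:1304.7979.
- [R] I. Rivin, *A remark on "Counting primitive elements in free groups"*, Geom. Dedicata 107 (2004), 99–100.
- [S] J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
- [T] A. Thom, *On prime endomorphisms of the free group of rank two*, arXiv:2606.02225 (2026).
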